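\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Rk}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\title{Relative Constructions for Traffic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C\'ebron, Dahlqvist and Male proved that every tracial $*$-probability space can be enlarged into a traffic space. We study the relative problem, where a traffic structure is already given on a subalgebra $\cS$ and must be preserved. Assume that $\cS$ is dense in the $L^{\infty-}$ space of a tracial von Neumann algebra. We prove that its structure extends, modulo null elements, to every tracial $*$-probability space over $\cS$ if and only if its degree maps are continuous. Counterexamples show that none of these qualifications can be omitted. We also show that the diagonal, the transposition and the degree can be prescribed. Finally, any tracial state and any state on a $*$-algebra are the trace and the anti-trace of a traffic space in which traffic independence is conditional freeness. The theorem of C\'ebron, Dahlqvist and Male is the case of two equal states.
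\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Presentation of the results}

\subsubsection{Motivations for a relative construction}

Male \cite{Male} introduced traffic spaces to describe large random matrices that are invariant under permutations. A traffic space has one operation for each connected graph with an input and an output. Among them are the product, the transposition $a^t$, the diagonal $\Delta(a)$, the Hadamard product $a\circ b$, and the degree $\deg(a)$, which models the diagonal matrix of row sums. It also has a positive functional $\tau$ on labeled graphs. This functional induces a trace $\Phi$ and a second state $\Psi=\Phi\circ\deg$, the anti-trace.

The main result of C\'ebron, Dahlqvist and Male \cite[Theorem 1.3]{CDM} places every tracial $*$-probability space $\cA$ in a traffic space $\cG(\cA)$, in such a way that free independence in $\cA$ is equivalent to traffic independence. This construction, analyzed further by Au and Male \cite{AM}, leaves no choice. On $\cA$ the anti-trace equals the trace, the diagonal is essentially scalar, and $\cA$ is free from its transpose. If $\cA$ already contains traffics, such as diagonal variables, permutations or the adjacency operator of a graph, then their graph operations are lost. The purpose of this article is to determine when they can be kept.

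\subsubsection{Extension of a traffic structure}

In a tracial $*$-probability space $(\cA,\Phi)$, put $\|a\|_p=\Phi((a^*a)^{p/2})^{1/p}$ for $p=2,4,8,\dots$. Continuity always refers to these seminorms, and $\overline{\cA}$ denotes the Hausdorff completion. An element $a$ is \emph{null} if $\|a\|_2=0$, and we write $a\equiv b$ if $a-b$ is null.

We call $\cA$ \emph{measurable} if $\overline\cA$ is isomorphic, with its trace, to
\[
L^{\infty-}(N)=\bigcap_{p<\infty}L^p(N)
\]
for a von Neumann algebra $N$ with a faithful normal tracial state. By Kaplansky's density theorem, this holds as soon as the elements of $\cA$ act boundedly in the GNS representation of $\Phi$.

\begin{Def}\label{Def:Ext}
Let $(\cS,\tau)$ be a traffic space. A \emph{tracial extension} of $\cS$ is a tracial $*$-probability space $\cA$ with a unital trace-preserving $*$-homomorphism $\rho:\cS\to\cA$. We say that $\tau$ \emph{extends to} $\cA$ if there are
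\begin{itemize}
\item a traffic space $\cB$,
\item an injective morphism of traffic spaces $j:\cS\to\cB$,
\item an injective trace-preserving $*$-homomorphism $k:\cA\to\cB$, not required to be unital,
\end{itemize}
such that $k(\rho(s))\equiv j(s)$ for all $s\in\cS$.
\end{Def}

In that case the elements of $\cA$ acquire a positive joint traffic distribution with $\cS$, which keeps both the traffic distribution of $\cS$ and the joint $*$-distribution. A connected graph is \emph{two-edge connected} (t.e.c.) if it has no cutting edge, that is, no edge whose removal disconnects it.

\begin{Th}\label{Th:Main}
Let $(\cS,\tau)$ be a measurable traffic space.
\begin{enumerate}
\item For every tracial extension $\rho:\cS\to\cA$, there are a traffic space $\cB$ and a trace-preserving $*$-homomorphism $k:\cA\to\cB$ such that $k\circ\rho$ preserves the value of $\tau$ on every t.e.c.\ test graph.
\item The following properties are equivalent:
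\begin{enumerate}
\item[(a)] $\tau$ extends to every tracial extension of $\cS$;
\item[(b)] $\tau$ extends to $\overline\cS$;
\item[(c)] for each $s\in\cS$, the map $d\mapsto\deg(sd)$ is continuous on $\Delta(\cS)$.
\end{enumerate}
\end{enumerate}
\end{Th}

The existence problem of \cite{CDM} corresponds to $\cS=\C$. Nothing is assumed on $\cA$, and neither algebra needs to be approximable by matrices.

For a matrix $s$, the map in (c) is the action of $s$ on vectors. Condition (c) holds for diagonal traffics, for the algebra of any discrete group with the traffic structure of its Cayley graph, and for the traffics of a unimodular random graph of bounded degree (Remark \ref{Rk:Gen}).

The unconditional statement is false. In Section \ref{Sec:Counter} we show that (c) can fail when all elements are bounded, that (c) does not imply (a) without measurability, and that $\equiv$ cannot be replaced by equality in Definition \ref{Def:Ext}.

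\subsubsection{Prescribed diagonal, transposition and degree}

Equality can be achieved when $\cA$ carries more structure. A \emph{transposition} of $(\cA,\Phi)$ is a linear involutive anti-automorphism that commutes with $*$ and preserves $\Phi$. In any traffic space, $a\mapsto a^t$ is a transposition and
\begin{equation}\label{eq:deg}
\deg(ab)=\deg(a\deg b),\qquad \deg(a^{*t})=(\deg a)^*,\qquad \Phi(\deg a^t)=\Phi(\deg a).
\end{equation}

\begin{Th}\label{Th:Exact}
Let $\cS$ be a measurable traffic space and let $\cS\subset\cA$ be a tracial extension. Assume that
\begin{enumerate}
\item for each $a\in\cA$ there is $Ea\in\cS$ with $\Phi(as)=\Phi((Ea)s)$ for all $s\in\cS$;
\item the transposition of $\cS$ is extended to a transposition of $\cA$;
\item the degree of $\cS$ is extended to a linear map $\deg:\cA\to\Delta(\cS)$ satisfying \eqref{eq:deg}.
\end{enumerate}
Then there are a traffic space $\cB$ and a unital $*$-homomorphism $\iota:\cA\to\cB$ that preserves the trace, the transposition and the degree, and whose restriction to $\cS$ is a morphism of traffic spaces. Moreover $\Delta(\iota a)=\iota(\Delta Ea)$, and every element of $\cB$ is equal to an element of $\iota(\cA)$ modulo null elements.
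\end{Th}

A commutative $*$-probability space is a traffic space in which each graph operation multiplies its arguments \cite[Section 9.3]{CDM}. Taking such a space for $\cS$ shows that the evident identities are the only constraints on the three operations.

\begin{Cor}
Let $(\cA,\Phi)$ be a tracial $*$-probability space with faithful trace, and let $\cD$ be a measurable commutative unital $*$-subalgebra. Let $\Delta$ and $\deg$ be linear projections onto $\cD$, and let $t$ be a transposition that is the identity on $\cD$. Then $(\cA,\Phi,\Delta,t,\deg)$ embeds in a traffic space if and only if \eqref{eq:deg} holds and $\Phi(ad)=\Phi(\Delta(a)d)$ for all $a\in\cA$, $d\in\cD$.
\end{Cor}

The diagonal is the conditional expectation used for freeness over the diagonal in \cite{ACDGM}. Gorini, Jones, Kunisky and Pesenti \cite{GJKP} study matrices whose limiting traffic distribution is determined by products and diagonals. For limits of matrices positivity is automatic, whereas here it is the main point to prove.

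\subsubsection{Two states and conditional freeness}

Our last result concerns the independence statement of \cite[Theorem 1.3]{CDM}. Let $\Phi,\Psi$ be unital linear forms on $\cA$. Following Bo\.zejko, Leinert and Speicher \cite{BLS}, unital subalgebras are \emph{conditionally free} if
\[
\Phi(a_1\cdots a_n)=0\quad\text{and}\quad\Psi(a_1\cdots a_n)=\Psi(a_1)\cdots\Psi(a_n)
\]
whenever $\Phi(a_i)=0$ for all $i$ and consecutive $a_i$ come from different subalgebras.

\begin{Th}\label{Th:Two}
Let $\cA$ be a unital $*$-algebra with a tracial state $\Phi$ and an arbitrary state $\Psi$. There is a traffic space $\cB$ such that
\begin{enumerate}
\item $\cA$ is a unital $*$-subalgebra of $\cB$, on which the trace is $\Phi$ and the anti-trace is $\Psi$;
\item unital subalgebras of $\cA$ are traffic independent in $\cB$ exactly when they are conditionally free.
\end{enumerate}
\end{Th}

For $\Psi=\Phi$ this is the whole of \cite[Theorem 1.3]{CDM}. When $\Phi$ is a character, conditional freeness is Boolean independence in $\ker\Phi$, which is the situation of \cite[Theorem 1.5]{CDM}.

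Theorem \ref{Th:Two} is an abstract counterpart of results on matrices. C\'ebron, Dahlqvist and Gabriel \cite{CDG} found conditional freeness for vector states, and C\'ebron and Gilliers \cite{CG} proved it for random rotations fixing a vector. Dabo and Male \cite[Proposition 5.13]{DM} computed the traffic distribution of unitarily invariant matrices plus a multiple of the all-ones matrix. It has the form of Definition \ref{Def:Cover} below, with paths of length one.

\medskip
\noindent{\bf Organization of the article:} Section \ref{Sec:Def} fixes notation. Part 1 proves Theorem \ref{Th:Exact} in Section \ref{Sec:Exact}, constructs a completion of a traffic space in Section \ref{Sec:Completion}, and deduces Theorem \ref{Th:Main} in Section \ref{Sec:Main}. Part 2, which can be read separately, proves Theorem \ref{Th:Two}.

\subsection{Definitions}\label{Sec:Def}

\subsubsection{Traffic spaces}

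We use the definitions of \cite[Sections 1.2 and 3.2]{CDM}. A \emph{test graph} is a finite connected directed graph with labeled edges; loops and multiple edges are allowed. An \emph{$n$-graph monomial} has in addition a list of $n$ vertices, its outputs, which may coincide. A \emph{graph monomial} has two marked vertices, $in$ and $out$. Linear combinations of monomials are called polynomials.

For $n$-graph monomials $g,h$ with $n\ge1$, the test graph $g|h$ is obtained by gluing corresponding outputs. We obtain $g^\dagger$ by changing the orientation of all edges and taking adjoints of the labels. A cutting edge of $g$ is \emph{pendant} if all outputs lie on one side of it. Thus an edge of $g$ is a cutting edge of $g|h$ exactly when it is pendant, whatever $h$ is.

A \emph{traffic space} is a vector space $\cS$ with an antilinear involution, a value $Z(g)\in\cS$ for each graph monomial labeled in $\cS$, and a value $\tau[T]\in\C$ for each test graph labeled in $\cS$, subject to the following rules.
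\begin{itemize}
\item Both values are multilinear in the labels. They are unchanged when an edge labeled $Z(g)$ is replaced by $g$, with $in$ at its source and $out$ at its target (\emph{substitution}).
\item A single edge from $in$ to $out$ has its label as value. The value of $g^\dagger$, with $in$ and $out$ exchanged, is $Z(g)^*$.
\item $\tau$ equals $1$ on the graph without edges, and $\langle g,h\rangle=\tau[g|h^\dagger]$ is positive semidefinite on $n$-graph polynomials for each $n\ge1$ (\emph{positivity}).
\end{itemize}
Positivity implies $\tau[T^\dagger]=\overline{\tau[T]}$. A \emph{morphism} is a linear map preserving $Z$, $*$ and $\tau$.

The unit is the value of a single vertex. The product $ab$ is the value of the path $out\xleftarrow{a}\cdot\xleftarrow{b}in$, the transpose $a^t$ is that of $out\xrightarrow{a}in$, and $a\circ b$ is that of two parallel edges from $in$ to $out$. With $in=out$, a loop gives $\Delta(a)$, and an edge arriving from a second vertex gives $\deg(a)$. The trace and the anti-trace are the values of $\tau$ on a loop and on a simple edge. The monomials with $in=out$ take their values in the commutative algebra $\Delta(\cS)$ of \emph{diagonal} elements. To \emph{reverse} an edge means to change its orientation and transpose its label, which changes no value.

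For diagonal $d,d'$ one has $\Phi(ad)=\Phi(\Delta(a)d)$, and \eqref{eq:deg} gives
\begin{equation}\label{eq:adj}
\Phi(d'\deg(ad))=\Psi(d'ad)=\Phi(d\deg(a^td')).
\end{equation}
If an edge $e$ of $T$ has label $a$ and is not a cutting edge, then
\begin{equation}\label{eq:edge}
\tau[T]=\Phi\big(a\,Z(T-e)\big),
\end{equation}
where $T-e$ has $in$ at the target of $e$ and $out$ at its source. In particular $\tau[T]$ is $\|\cdot\|_2$-continuous in such a label.

We build traffic spaces as follows. Let $X$ be a set with an involution, and let $\tau$ be a function on test graphs labeled in $X$ that satisfies the third rule. The graph polynomials labeled in $X$ then form a traffic space \cite[Lemma 3.1]{CDM}. Consider the polynomials $b$ such that $\tau$ vanishes whenever an edge is labeled $b$. They form a self-adjoint ideal for all graph operations. We denote the quotient traffic space by $\cB(X,\tau)$.

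\subsubsection{H\"older's inequality and positive matrices}

In any tracial $*$-probability space, for $p$ a power of two,
\begin{equation}\label{eq:holder}
|\Phi(x_1\cdots x_p)|\le\prod_{i}\|x_i\|_p,\qquad \|xy\|_p\le\|x\|_{2p}\|y\|_{2p}.
\end{equation}
The classical proof is algebraic. The first inequality for $p=2$ is Cauchy--Schwarz. The first implies the second, since $\|xy\|_p^p=\Phi((x^*x\,yy^*)^{p/2})$. Together they imply the first for $2p$. Expanding a power gives the triangle inequality. Hence the null elements form a $*$-ideal, and $\overline\cA$ is a Fr\'echet $*$-algebra with a faithful tracial state.

We call an $m\times m$ matrix $(p_{ij})$ over $\cS$ \emph{positive} if $\sum_{i,j}\Phi(s_ip_{ij}s_j^*)\ge0$ for all $s_i\in\cS$. If $\cS$ is measurable, the image of such a matrix in $L^{\infty-}(M_m(N))$ is a positive operator. Approximating its square root gives the following fact.

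\begin{Lem}\label{Lem:Squares}
If $\cS$ is measurable, every positive matrix over $\cS$ is an entrywise $\|\cdot\|_2$-limit of finite sums of matrices $(r_ir_j^*)$ with $r_i\in\cS$.
\end{Lem}

\part{Extension of traffic spaces}

\section*{Presentation of Part 1}

In $\cG(\cA)$, two vertices joined by three edge-disjoint paths can be identified without changing $\tau$ \cite[Corollary 6.5]{CDM}. We keep such vertices distinct, project the relevant labels onto $\cS$, and evaluate the resulting graph in $\cS$. The underlying decomposition is a variant of the cactus representation of minimum cuts \cite{DKL}. Positivity is proved by a reduction to trees, a strategy taken from \cite[Section 8.3]{CDM}; see also \cite{AM}. The projection onto $\cS$ exists in general only after completion, and this is where condition (c) enters.

\section{Construction over a conditional expectation}\label{Sec:Exact}

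We work under the hypotheses of Theorem \ref{Th:Exact}. The element $Ea$ is unique modulo null elements. Modulo such elements, $E$ is linear, fixes $\cS$, and commutes with $*$ and $t$. Also $\|Ea\|_2\le\|a\|_2$. With $\Psi=\Phi\circ\deg$, formula \eqref{eq:adj} holds for $a\in\cA$ and $d,d'\in\Delta(\cS)$.

The label set is the disjoint union $X=\cS\sqcup\cA$. Edges labeled in the first set are \emph{rigid}, and the others are \emph{soft}.

\subsection{On the geometry of small cuts}

A \emph{small cut} of a test graph $T$ is a partition of its vertices into two nonempty parts, crossed by no rigid edge and by at most two soft edges. Two vertices are in the same \emph{class} if no small cut separates them. Each rigid edge lies inside a class.

Let $Q$ be the graph whose vertices are the classes and whose edges are the soft edges. Two distinct vertices of $Q$ are never joined by three edge-disjoint paths. So each edge of $Q$ lies on at most one simple cycle. We call \emph{blocks} the simple cycles of $Q$, including the loops, and its cutting edges. The incidence graph between classes and blocks is a tree. We reverse soft edges so that every cycle of $Q$ is oriented.

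The \emph{core} $T_B$ of a class $B$ has vertex set $B$. Its edges are the rigid edges in $B$ and one \emph{virtual edge} $e_C$ for each block $C$ through $B$.
\begin{itemize}
\item If $C$ is a cycle that leaves $B$ from a vertex $v$ and returns at a vertex $w$, then $e_C$ goes from $v$ to $w$.
\item If $C$ is a cutting edge, then $e_C$ is a loop at its endpoint in $B$.
\end{itemize}

\begin{Lem}\label{Lem:Core}
The core $T_B$ is connected, and no virtual edge is a cutting edge of it.
\end{Lem}

\begin{proof}
Otherwise $B$ has a partition into two nonempty parts crossed by no rigid edge and at most one virtual edge. For each block $C$ through $B$, put all classes reached from $B$ through $C$ on the side of the source of $e_C$. The resulting cut of $T$ is crossed by at most one edge, which is soft. This small cut separates two vertices of $B$, a contradiction.
\end{proof}

\subsection{Algebraic construction}

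For each incident pair $(B,C)$ we define two elements $m_{B\to C}$ and $m_{C\to B}$ of $\cS$, called \emph{messages}, by recursion along the incidence tree.
\begin{itemize}
\item $m_{B\to C}=Z(T_B-e_C)$, with the convention of \eqref{eq:edge}, where each other virtual edge $e_{C'}$ is labeled $m_{C'\to B}$. This element is diagonal if $C$ is a cutting edge.
\item If $C$ is the cycle $B\xleftarrow{a_1}B_1\xleftarrow{a_2}\cdots\xleftarrow{a_k}B_k=B$ and $s_i=m_{B_i\to C}$, then
\[
m_{C\to B}=E(a_1s_1a_2\cdots s_{k-1}a_k).
\]
\item If $C$ is a cutting edge, write it as $B\xleftarrow{a}B'$, reversing it if necessary. Then $m_{C\to B}=\deg(a\,m_{B'\to C})$.
\end{itemize}
Changing an incoming message by a null element changes the outgoing message by a null element. In the first case this follows from Lemma \ref{Lem:Core} and \eqref{eq:edge}, applied to $e_{C'}$ with an arbitrary label on $e_C$. In the second case the null elements form an ideal. In the third case we use \eqref{eq:adj}. So the messages are well defined modulo null elements.

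Label every virtual edge $e_C$ of $T_B$ by $m_{C\to B}$, and set $\tau[T]=\tau[T_B]$, computed in $\cS$. By \eqref{eq:edge} this equals $\Phi(m_{C\to B}m_{B\to C})$ for every block $C$ through $B$. With the notation above, this reads
\begin{equation}\label{eq:value}
\tau[T]=\Phi(a_1s_1\cdots a_ks_k)\qquad\text{or}\qquad\tau[T]=\Psi(m_{B\to C}\,a\,m_{B'\to C}).
\end{equation}
By traciality and \eqref{eq:adj}, the value is the same for all classes of $C$. Hence it does not depend on $B$. Reversing a cycle of $Q$ reverses its virtual edges and transposes its messages, so the value does not depend on the chosen orientations either.

\begin{Lem}\label{Lem:Rules}
The function $\tau$ is multilinear, is invariant under reversal of edges, and satisfies $\tau[T^\dagger]=\overline{\tau[T]}$. It agrees with the given functional on graphs without soft edges. It is invariant under the following moves.
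\begin{enumerate}
\item Substitute a rigid graph monomial $g$ for a rigid edge labeled $Z(g)$.
\item Replace a soft edge labeled $a$ that crosses no small cut by a rigid edge labeled $Ea$.
\item Make rigid a soft edge whose label belongs to $\cS$.
\item Replace a soft edge labeled $ab$ by the soft path $\cdot\xleftarrow{a}\cdot\xleftarrow{b}\cdot$.
\item If the source of a soft edge labeled $a$ has degree one, delete the edge and its source, and add at its target a rigid loop labeled $\deg a$.
\end{enumerate}
\end{Lem}

\begin{proof}
Linearity and reversal are read off the core or the block containing the edge. The messages of $T^\dagger$ are the adjoints of those of $T$, because $\deg(a^{*t}d^*)=\deg((ad)^{*t})=\deg(ad)^*$ for diagonal $d$. Without soft edges there is a single class, whose core is $T$.

Move (1) is a substitution inside one core. In (2) the edge is a loop of $Q$, whose virtual edge is already labeled $Ea$, and the classes do not change.

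For (3), let $e$ be the edge and $s$ its label. If $e$ is a loop of $Q$, apply (2). Otherwise the new small cuts are the old ones not crossed by $e$. These are the cuts with at most two edges of the contraction $Q/e$. They separate all vertices of $Q/e$, since each of its edges lies on at most one simple cycle. So the only change in the classes is that the two classes joined by $e$ merge. Suppose that $e$ lies on a cycle, say $s=a_i$, with indices modulo $k$. By substitution in $\cS$, the merged class sends the message $s_{i-1}ss_i$ to the shortened cycle, and \eqref{eq:value} is unchanged. If $e$ is a cutting edge, substitution shows that the merged core has value $\Psi(m_{B\to C}\,s\,m_{B'\to C})$, which is again \eqref{eq:value}.

In (4) and (5), the added or deleted vertex is a class by itself. Small cuts of the smaller graph extend to the larger one, and small cuts separating two common vertices restrict to the smaller one. So the other classes are unchanged. In (4), if the edge is on a cycle, the new class sends the message $1$. If it is a cutting edge, we use $\deg(a\deg(bd))=\deg(abd)$. In (5), the deleted edge produced a virtual loop labeled $\deg a$.
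\end{proof}

\subsection{Positivity}

Fix $n\ge1$. For $n$-graph polynomials, write $g\approx g'$ if $\tau[g|h]=\tau[g'|h]$ for all $h$. A \emph{pocket} of a monomial $g$ is a nonempty set $W$ of vertices, containing no output, such that the edges joining $W$ to its complement are soft and their number $\partial W$ is at most two.

\begin{Lem}\label{Lem:Cross}
Suppose that $g$ has no pocket and that an edge $e$ of $g$ crosses a small cut of $g|h$. Then the cut separates the outputs. It is crossed by no other edge of $g$, and by exactly one edge of $h$.
\end{Lem}

\begin{proof}
If all outputs were on one side, the vertices of $g$ on the other side would form a pocket. So the cut separates the outputs, and the connected graph $h$ supplies the second crossing edge.
\end{proof}

We prove the positivity of $\tau$ in four steps.

\medskip
\noindent{\bf Step 1.} \emph{If $g$ has a pocket, then $g\approx g'$ for a monomial $g'$ with fewer soft edges.}

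If there are pockets with $\partial W=1$, let $W_0$ be minimal for inclusion among them. Otherwise let $W_0$ be any pocket. Let $W\subset W_0$ be a minimal pocket. It induces a connected subgraph.

We claim that the complement of $W$ in $g|h$ is connected, for every $h$. If not, it has two components, each joined to $W$ by one edge. The component $W'$ that does not contain $h$ is a pocket with $\partial W'=1$. Hence $\partial W_0=1$, and the complement of $W_0$ is connected. This complement contains $h$ and avoids $W$, so it avoids $W'$. Thus $W'\subsetneq W_0$, a contradiction.

Suppose that a soft edge $e$ has both ends in $W$ and crosses a small cut of $g|h$. The cut divides $W$ into nonempty sets $W_1,W_2$, and all edges leaving either set are soft. By minimality $\partial W_i\ge3$. If $c\le2$ is the number of edges between $W_1$ and $W_2$, then
\[
6\le\partial W_1+\partial W_2=\partial W+2c\le6.
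\]
So $c=2$, and each $W_i$ is joined to the complement of $W$ by an edge that does not cross the cut. The complement therefore meets both sides. Being connected, it contains a third crossing edge, which is impossible. Hence any soft edge inside $W$ can be made rigid by move (2), for all $h$ at once.

If there is no soft edge inside $W$, move (1) replaces the subgraph on $W$ by a single rigid edge. Moves (3) and (4) merge it with the edges leaving $W$ into one soft edge. If $\partial W=1$, move (5) then removes this edge. In each case the number of soft edges has decreased.

\medskip
\noindent{\bf Step 2.} Call $g$ \emph{reduced} if it has no pocket and each of its soft edges is a cutting edge whose label $a$ satisfies $Ea\equiv0$. \emph{Every monomial is equivalent, for $\approx$, to a linear combination of reduced ones.}

We use induction on the number of soft edges. By Step 1 we may assume that there is no pocket. By Lemma \ref{Lem:Cross}, a soft edge that is not a cutting edge of $g$ crosses no small cut of any $g|h$, and move (2) applies to it. If all soft edges are cutting edges, expand each label as $Ea+(a-Ea)$. One term is reduced, and move (3) applies to all the others.

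\medskip
\noindent{\bf Step 3.} Let $g$ be reduced. For a soft edge $e$, let $I(e)\subset\{2,\dots,n\}$ index the outputs that $e$ separates from the first one. Since there is no pocket, these sets are nonempty. They are also distinct, because the region between two edges with the same set would be a pocket. Let $\Sigma(g)$ be their collection.

Deleting the soft edges leaves connected rigid subgraphs $g^I$, indexed by the sets $I\in\Sigma(g)$ and by the root $I=\{1,\dots,n\}$. They are arranged in the tree given by inclusion of these sets. Each output lies in the subgraph indexed by the smallest set containing its index.

\emph{If $g,h$ are reduced and $\Sigma(g)\ne\Sigma(h)$, then $\langle g,h\rangle=0$.} Indeed, by symmetry we may assume that $I(e)\notin\Sigma(h)$ for some soft edge $e$ of $g$. By Lemma \ref{Lem:Cross}, $e$ crosses no small cut of $g|h^\dagger$. Move (2) then gives zero.

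\medskip
\noindent{\bf Step 4.} \emph{If $g_1,\dots,g_m$ are reduced and have the same collection $\Sigma$, then the matrix $(\langle g_i,g_j\rangle)$ is positive semidefinite.}

Orient the soft edges of $g_i$ towards the first output, and denote their labels by $a_i^I$ for $I\in\Sigma$. By Lemma \ref{Lem:Cross}, the small cuts of $g_i|g_j^\dagger$ are given by the pairs of soft edges with the same index $I$. So the classes are the vertex sets $B_I$ of $g_i^I\cup(g_j^I)^\dagger$. For $I\in\Sigma$, the class $B_I$ is joined to its parent by a cycle $C_I$ of length two. Let $p_{ij}^I$ be the message from $B_I$ to $C_I$. The message from $C_I$ to the parent is
\[
q^I_{ij}=E\big(a_i^I\,p_{ij}^I\,(a_j^I)^*\big).
\]
We show, starting from the leaves, that the matrices $p^I$ and $q^I$ are positive.

Suppose that $p^I$ is positive, and let $s_i\in\cS$. The sum
\[
\sum_{i,j}\Phi(s_iq^I_{ij}s_j^*)=\sum_{i,j}\Phi\big(s_ia_i^Ip^I_{ij}(s_ja_j^I)^*\big)
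\]
is linear and $\|\cdot\|_2$-continuous in $p^I$. If $p^I$ is replaced by $(r_ir_j^*)$, it becomes $\|\sum_is_ia_i^Ir_i\|_2^2$. By Lemma \ref{Lem:Squares}, $q^I$ is positive.

Suppose now that $q^J$ is positive for every child $J$ of $I$. The number $\Phi(s_ip^I_{ij}s_j^*)$ is the value of the core of $B_I$, with labels $q^J_{ij}$ on the virtual edges of the children and $s_j^*s_i$ on that of $C_I$. By Lemma \ref{Lem:Core} and \eqref{eq:edge}, it is linear and $\|\cdot\|_2$-continuous in each $q^J$ separately. Applying Lemma \ref{Lem:Squares} to one child at a time, we may assume that $q^J_{ij}=r^J_i(r^J_j)^*$.

Let $f_i$ be obtained from $g_i^I$ by adding an incoming edge labeled $r_i^J$ at the target of the soft edge of each child $J$, and an outgoing edge labeled $s_i$ at the source of the soft edge of $I$. Its outputs are the new vertices and the outputs of $g_i$ lying in $g_i^I$. By substitution and positivity in $\cS$,
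\[
\sum_{i,j}\Phi(s_ip^I_{ij}s_j^*)=\sum_{i,j}\tau[f_i|f_j^\dagger]\ge0.
\]
At the root we omit the edge $s_i$ and multiply $f_i$ by a scalar $c_i$. The same argument gives $\sum_{i,j}c_i\overline{c_j}\langle g_i,g_j\rangle\ge0$.

\begin{proof}[Proof of Theorem \ref{Th:Exact}]
The form $\langle\cdot,\cdot\rangle$ is Hermitian, so Steps 2--4 prove positivity. Let $\cB=\cB(X,\tau)$, and let $\iota(a)$ be the soft edge labeled $a$. By moves (1) and (3), $\iota|_\cS$ is a morphism of traffic spaces. By Lemma \ref{Lem:Rules}, $\iota$ is a $*$-homomorphism preserving $t$ and $\deg$. Move (2), applied to a loop, gives the statements on $\Phi$ and $\Delta$. Finally, a reduced $2$-graph monomial has at most one soft edge, so it belongs to $\iota(\cA)$. Step 2 then gives the last assertion.
\end{proof}

\section{Completion of a traffic space}\label{Sec:Completion}

In this section $\cS$ is a measurable traffic space and $L=\overline\cS=L^{\infty-}(N)$. The transposition is isometric for the seminorms, so it extends to $L$.

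\subsection{A H\"older inequality for test graphs}

Mingo and Speicher \cite{MS} bounded the value of a t.e.c.\ graph of matrices by the product of the operator norms. We need a bound by $L^q$ norms that uses only the axioms.

Let $g$ be an $n$-graph monomial labeled in $\cS$, with $n\ge2$ and outputs $v_1,\dots,v_n$. For $s\in\cS$, define $s_{[l]}g$ by adding an edge labeled $s$ from $v_l$ to a new vertex, which becomes the $l$-th output. Modulo the kernel of $\langle\cdot,\cdot\rangle$, this defines $n$ commuting $*$-representations of $\cS$. Gluing $g$ and $g^\dagger$ along all outputs except the $l$-th gives a graph monomial, whose value $r_l(g)\in\cS$ satisfies
\[
\langle s_{[l]}g,g\rangle=\Phi(s\,r_l(g)).
\]
By density, $r_l(g)$ is a positive operator in $L$. It does not change if an output other than the $l$-th is repeated.

\begin{Lem}\label{Lem:Marginal}
Suppose that $g$ has no pendant edge, and let $s_e$ be its labels. For each $l$ and each $1<p<\infty$ there is $q<\infty$, independent of the labels, such that $\|r_l(g)\|_p\le\prod_e\|s_e\|_q^2$.
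\end{Lem}

\begin{proof}
We use induction on the number of edges, for all $n$ and $l$ at once. Without edges, $r_l(g)=1$. Otherwise we first find a monomial $g'$ with one edge fewer and no pendant edge, and an index $m\ne l$, such that
\begin{equation}\label{eq:peel}
0\le r_l(g)\le r_l(a_{[m]}g'),
\end{equation}
where $a$ is the label of the deleted edge or its transpose.

Suppose that some $v_i$ with $i\ne l$ meets an edge $e$ that is not a cutting edge. Orient $e$ towards $v_i$. Let $g'$ be $g$ without $e$, with the source of $e$ as an additional output of index $m=n+1$. A new cutting edge separates the two ends of $e$, so it is not pendant. Identifying the outputs $i$ and $m$ of $a_{[m]}g'$ gives $g$ with a repeated output. This identification is a self-adjoint idempotent for $\langle\cdot,\cdot\rangle$, and it commutes with every $s_{[l]}$. Hence $\|s_{[l]}g\|\le\|s_{[l]}a_{[m]}g'\|$ for all $s$, which gives \eqref{eq:peel}.

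In the remaining case, choose $m\neq l$ with $v_m$ as far as possible from $v_l$. All edges at $v_m$ are cutting edges. None of them leads away from $v_l$, since there would be an output behind it. So $v_m$ has degree one and differs from $v_l$. After deleting repeated outputs at $v_m$, we have $g=a_{[m]}g'$.

Let $P$ be a power of two and $P'=P/(P-1)$. For self-adjoint $w\in\cS$, apply \eqref{eq:holder} to the commuting symmetric operators $(a^*a)_{[m]}$ and $w_{[l]}$, with the positive functional $\langle\,\cdot\,g',g'\rangle$. This gives
\[
\big|\Phi\big(w^{P-1}r_l(a_{[m]}g')\big)\big|\le\Phi\big((a^*a)^Pr_m(g')\big)^{1/P}\,\Phi\big(w^Pr_l(g')\big)^{1/P'}.
\]
By density we may take $w=y^{1/(P-1)}$ with $y\in N$ positive. Using \eqref{eq:peel} and H\"older's inequality in $N$, we obtain
\[
\Phi(y\,r_l(g))\le\|a\|_{4P}^2\,\|r_m(g')\|_P^{1/P}\,\|r_l(g')\|_P^{1/P'}\,\|y\|_{(P')^2}.
\]
Choose $P$ so large that $(P')^2\le p/(p-1)$. Duality and the induction hypothesis finish the proof.
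\end{proof}

\begin{Cor}\label{Cor:Cont}
Let $T$ be a test graph with labels $s_e$. Assume that $T$ is t.e.c., or that condition {\rm(c)} of Theorem \ref{Th:Main} holds. Then
\[
|\tau[T]|\le K\prod_{e\text{ not cutting}}\|s_e\|_q,
\]
where $K$ and $q$ depend only on the graph and on the labels of its cutting edges.
\end{Cor}

\begin{proof}
If $T$ is t.e.c., let $g$ be $T$ with two outputs at the same vertex. By Cauchy--Schwarz, $|\tau[T]|^2\le\langle g,g\rangle=\Phi(r_1(g))$, and Lemma \ref{Lem:Marginal} applies.

Let $d(T,v)$ be the value of $T$ with $in=out=v$. We prove a bound of the stated form for each $\|d(T,v)\|_p$, by induction on the number of cutting edges. If there is none, $\|d(T,v)\|_p^p$ is the value of a t.e.c.\ graph, made of $p$ copies of $T$ or $T^\dagger$ glued at $v$. In general, consider a cutting edge leaving the t.e.c.\ component of $v$, and let $(T',v')$ be the rooted graph behind it. Together they can be replaced by a loop labeled $\deg(s\,d(T',v'))$, where $s$ is the label of the edge or its transpose. Condition (c) and the induction hypothesis bound these loops.
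\end{proof}

\begin{Rk}\label{Rk:Gen}
It suffices to check (c) on a set of generators for the graph operations and on their transposes. Indeed, the elements satisfying (c) form an algebra by \eqref{eq:deg}. Every graph monomial is a product of labels, transposed labels, and monomials $g$ in which no cutting edge separates $in$ from $out$. For such a $g$, replace the pendant parts by loops. Then $\deg(Z(g)d)$ is the value of a rooted t.e.c.\ graph with a loop labeled $d$, so it is continuous in $d$ by the preceding proof. In particular (c) holds for every $s$ with $s=s\circ s$, such as the adjacency operator of a simple graph.
\end{Rk}

\subsection{Adding the limit points}

\begin{Prop}\label{Prop:Completion}
There are a traffic space $\widehat\cS$, a surjective unital $*$-homomorphism $\sigma:\widehat\cS\to L$ preserving the trace and the transposition, and a map $j_0:\cS\to\widehat\cS$ such that $\sigma\circ j_0$ is the canonical map and $j_0$ preserves $\tau$ on t.e.c.\ graphs. If {\rm(c)} holds, $j_0$ can be chosen to be a morphism of traffic spaces.
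\end{Prop}

\begin{proof}
Let $X=\cS\sqcup L$ if (c) holds, and $X=L$ otherwise. Call an edge \emph{new} if it is labeled in $L$. Set $\widehat\tau[T]=0$ if $T$ has a new cutting edge; this device comes from \cite[Section 8.3, Step 4]{CDM}. Otherwise, approximate the new labels by sequences in $\cS$, and let $\widehat\tau[T]$ be the limit of the values of $\tau$. By Corollary \ref{Cor:Cont}, the limit exists and does not depend on the sequences.

A monomial with a new pendant edge is orthogonal to all monomials. The Gram matrix of any finite family of other monomials is a limit of Gram matrices for $\tau$. So $\widehat\tau$ is positive, and we put $\widehat\cS=\cB(X,\widehat\tau)$.

For a graph monomial $g$, set $\sigma(g)=0$ if $g$ has a new pendant edge. Otherwise let $g_u$, $u\ge1$, be its approximations. The number $\|Z(g_u)-Z(g_{u'})\|_p^p$ expands into $2^p$ values of $\tau$, half of them with a minus sign. These come from one graph, in which no approximated edge is a cutting edge. They have a common limit by Corollary \ref{Cor:Cont}. Thus $Z(g_u)$ converges in $L$ to a limit $\sigma(g)$, independent of the approximations.

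The map $\sigma$ respects products, adjoints, transposes and traces. It vanishes on null elements, so it is defined on $\widehat\cS$. It is onto, since a new edge labeled $x$ is sent to $x$.

If $X=L$, let $j_0(s)$ be the new edge labeled by the image of $s$. If (c) holds, let $j_0(s)$ be the edge labeled $s\in\cS$. Substituting a connected graph for an edge does not change which other edges are cutting edges. So $\widehat\tau$ inherits linearity and substitution for the edges labeled in $\cS$, and $j_0$ is a morphism.
\end{proof}

\section{Proof of Theorem \ref{Th:Main} and counterexamples}\label{Sec:Main}

\subsection{Expectations and transpositions}

Let $L=L^{\infty-}(N)$.

\begin{Lem}\label{Lem:Exp}
Let $\cC$ be a tracial $*$-probability space containing $L$, with the same unit and trace. There is a unique map $E:\cC\to L$ with $\Phi(ax)=\Phi(E(a)x)$ for all $x\in L$. It is an $L$-bimodule projection commuting with $*$.
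\end{Lem}

\begin{proof}
The form $x\mapsto\Phi(ax)$ is represented by a unique $f\in L^2(N)$. For $x=f\mathbf 1_{[0,K]}(|f|)\in N$, inequality \eqref{eq:holder} gives
\[
\|x\|_p^p=\Phi\big(fx^*(xx^*)^{p/2-1}\big)=\Phi\big(ax^*(xx^*)^{p/2-1}\big)\le\|a\|_p\|x\|_p^{p-1}.
\]
Letting $K\to\infty$ shows that $f\in L$. The other properties follow from uniqueness.
\end{proof}

\begin{Lem}\label{Lem:Transp}
In the same setting, let $t$ be a transposition of $L$. Then $\cC$ embeds in a tracial $*$-probability space $\cF$ with a transposition extending $t$.
\end{Lem}

\begin{proof}
Embed $L$ in the opposite algebra by $x\mapsto(x^t)^{op}$. Let $\cF$ be the algebraic free product of $\cC$ and $\cC^{op}$ with amalgamation over $L$, with its expectation $E$ onto $L$ \cite{Sp}. It is spanned by $L$ and by the alternating words in the kernels of the two expectations, and $E$ vanishes on these words. Put $\Phi=\Phi\circ E$.

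We recall why this is a tracial state. For two such words, $E(a_1\cdots a_k\,b_l\cdots b_1)$ vanishes unless $k=l$ and $a_i,b_i$ come from the same factor for all $i$. In that case it equals $E(a_1E(a_2\cdots b_2)b_1)$. Traciality follows by repeated use of $\Phi(aE(y)b)=\Phi(yE(ba))$. For words $w_i$ of a common type, the matrix $(E(w_iw_j^*))$ is positive by induction on the length, because every positive matrix over $L$ is a finite sum of matrices $(r_ir_j^*)$. This gives positivity.

The exchange $a\leftrightarrow a^{op}$ extends to an involutive anti-automorphism of $\cF$ that commutes with $*$ and equals $t$ on $L$. It permutes the alternating centered words, so it preserves $\Phi$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of {\rm(1)} and of {\rm(c)}$\Rightarrow${\rm(a)}]
The map $\rho$ extends to an embedding of $L=\overline\cS$ in $\overline\cA$. Let $\cF\supset\overline\cA$ be given by Lemma \ref{Lem:Transp}, and let $\widehat\cS,\sigma,j_0$ be given by Proposition \ref{Prop:Completion}. The space $\widehat\cS$ is measurable, since its quotient by the null elements is $L$. Embed it in the direct sum $\widehat\cS\oplus\cF$ by $s\mapsto(s,\sigma s)$, and define
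\[
\Phi(s,x)=\Phi(x),\qquad(s,x)^t=(s^t,x^t),\qquad\deg(s,x)=(\deg s,\sigma\deg s).
\]
Hypotheses (2) and (3) of Theorem \ref{Th:Exact} hold, because \eqref{eq:deg} holds in $\widehat\cS$. For hypothesis (1), take for $E(s,x)$ any preimage under $\sigma$ of the expectation of $x$ onto $L$. We obtain $\iota:\widehat\cS\oplus\cF\to\cB$. Set
\[
j(s)=\iota(j_0s,\sigma j_0s),\qquad k(a)=\iota(0,\overline a),
\]
where $\overline a$ is the image of $a$ in $\overline\cA$. Then $k$ is a trace-preserving $*$-homomorphism, and $j(s)-k(\rho s)=\iota(j_0s,0)$ is null. By \eqref{eq:edge}, null elements do not affect t.e.c.\ graphs. This proves (1).

Under (c), $j$ is a morphism of traffic spaces. To make $j$ and $k$ injective, replace $\cB$ by $\cB\oplus(\cS\otimes\cG(\cA))$, with $\tau$ depending only on the first component. Add to $j(s)$ and $k(a)$ the second components $s\otimes1$ and $1\otimes a$.
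\end{proof}

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)}]
The first implication is immediate. Assume (b), with data $\cB,j,k$, and identify $\cS$ with $j(\cS)$. Then $L\subset\overline\cB$, and Lemma \ref{Lem:Exp} provides $E:\overline\cB\to L$. Fix $s\in\cS$ and define a linear map $\Lambda:L\to L$ by
\[
\Lambda x=E\big(\deg(s\,\Delta k(x))\big).
\]
For $r\in\cS$, formula \eqref{eq:adj} in $\cB$ gives
\[
\Phi(r\Lambda x)=\Phi\big(\deg(s^t\Delta r)\,k(x)\big)=\Phi\big(\deg(s^t\Delta r)\,x\big).
\]
The right side is continuous in $x$, and $\cS$ is dense in $L$. So $\Lambda$ has a closed graph, and it is continuous because $L$ is a Fr\'echet space. For $d\in\Delta(\cS)$, the same formula and \eqref{eq:adj} in $\cS$ show that $\Lambda d=\deg(sd)$ in $L$. This is (c).
\end{proof}

\subsection{Three counterexamples}\label{Sec:Counter}

Let $\cD=\C[z,z^{-1}]$ be the diagonal traffic space of a Haar unitary $z$. We use the tensor product of traffic spaces \cite[Section 3.4]{CDM}. A group algebra has the traffic structure of its Cayley graph, in which $\deg u=1$ for each group element $u$, and $\Delta u=0$ if $u\ne1$.

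\begin{Ex}[Condition (c) can fail]
Let $\mathcal R$ be the $*$-algebra of operators on $\cD$ whose matrices in the basis $(z^n)$ have finitely many nonzero entries in each row and column. Let $r^t$ be the adjoint of $r$ for the bilinear form $\Phi(dd')$. Embed $\cD$ in $\cD\oplus\mathcal R$ by letting it act by multiplication in the second summand, and set
\[
\Phi(d,r)=\Phi(d),\quad E(d,r)=d,\quad(d,r)^t=(d,r^t),\quad\deg(d,r)=r(1)\in\cD.
\]
Theorem \ref{Th:Exact} gives a traffic space equal to $\cD$ modulo null elements. All its elements are therefore bounded. If $r(z^n)=nz^n$ and $s=\iota(0,r)$, then $\deg(sz^n)=nz^n$. So (c) fails, and this traffic structure does not extend to the completion.
\end{Ex}

\begin{Ex}[Measurability cannot be omitted]
Let $\mu_+\ne\mu_-$ be probability measures on $\mathbb R$ with the same moments. Let $\cS=\C[x]\otimes\C[\mathbb Z/2]$, where $x$ is self-adjoint and diagonal with these moments, and let $u$ generate $\mathbb Z/2$. Condition (c) holds, since $\deg(ud)=d$. The map $u\mapsto(1,-1)$ defines a tracial extension $L^{\infty-}(\mu_+)\oplus L^{\infty-}(\mu_-)$, with equal weights.

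Suppose that $\tau$ extends to it, and let $r=k((x-\zeta)^{-1})$ with $\zeta\notin\mathbb R$. Applying $\Delta$ to $(x-\zeta)r\equiv1$ gives $(x-\zeta)\Delta r\equiv1$, so $r\equiv\Delta r$. Hence $\Phi(ru)=\Phi(\Delta r\,\Delta u)=0$. Thus $\mu_+$ and $\mu_-$ have the same Stieltjes transform, a contradiction.
\end{Ex}

\begin{Ex}[Null elements cannot be avoided]
Let $\cS=\C[\mathbb Z]\otimes\cD$, and let $u$ generate $\mathbb Z$. This space has a faithful trace, has bounded elements and satisfies (c). Exchanging $u$ and $z$ preserves the trace. The crossed product by this exchange is a tracial extension containing a unitary $w$ with $wu=zw$.

Suppose that $k\circ\rho=j$, and put $f=\deg k(w)$. Then $\Phi(f^*f)=\Psi(k(w^*w))=1$. By \eqref{eq:deg}, $zf=\deg(k(w)u)=f$. So $\Phi(z^nf^*f)=1$ for all $n$, contrary to Bessel's inequality. This is an abstract form of the fact that Fourier matrices have no limiting traffic distribution, which is discussed in \cite{GJKP}.
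\end{Ex}

\part{Traffics associated to conditional freeness}

\section*{Presentation of Part 2}

In \cite{CDM}, the injective trace of $\cG(\cA)$ vanishes on graphs with a cutting edge. We give weights to oriented paths of cutting edges, which record the difference between $\Psi$ and $\Phi$. The algebraic verification follows the plan of \cite[Section 8.2]{CDM}. For positivity, we conjugate by a reflection of rank one and pass to a limit.

\section{Canonical construction with two states}

We use the following facts from \cite{CDM}.
\begin{itemize}
\item The algebra $\cG(\cA)$ consists of the graph polynomials labeled in $\cA$, modulo three relations: linearity in the labels, contraction of edges labeled $1$, and subdivision of edges labeled $ab$. It contains $\cA$ (Proposition 8.2).
\item The injective trace $\tau^0$ is defined by $\tau[T]=\sum_\pi\tau^0[T^\pi]$, where $T^\pi$ runs over the quotients of $T$ by partitions of its vertices.
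\item Give one color to each of several sets of labels. They are traffic independent when the following rule holds: $\tau^0[T]$ is the product of its values on the maximal connected monochromatic subgraphs if all simple cycles of $T$ are monochromatic, and is zero otherwise (Definition 1.19 and Lemma 3.2). The condition on cycles says that the graph of colored components is a tree.
\item If $\tau$ satisfies this rule and is positive on each color, then it is positive (Theorem 1.2).
\end{itemize}

\subsection{Algebraic construction}

Let $\Phi,\Psi$ be unital linear forms on $\cA$, with $\Phi$ tracial. Let $\kappa$ denote the free cumulants of $\Phi$, which are cyclically invariant \cite{NS}. A block of a non-crossing partition is \emph{inner} if it lies between two elements of another block, and \emph{outer} otherwise. The conditionally free cumulants $R$ are defined by
\[
\Psi(a_1\cdots a_n)=\sum_{\pi\in NC(n)}\ \prod_{V\text{ outer}}R(a_V)\prod_{V\text{ inner}}\kappa(a_V).
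\]
Unital subalgebras are conditionally free if and only if their mixed cumulants $\kappa$ and $R$ vanish \cite{BLS}. In particular, cumulants of order at least two vanish when an argument is $1$. Put $\beta=R-\kappa$.

\begin{Def}\label{Def:Cover}
A \emph{covering} of a test graph $T$ is a partition of its edges into oriented simple cycles and oriented simple paths, in which every simple cycle of the underlying undirected graph occurs. A member $\cdot\xleftarrow{a_1}\cdots\xleftarrow{a_n}\cdot$ has weight $\kappa(a_1,\dots,a_n)$ if it is a cycle, and $\beta(a_1,\dots,a_n)$ if it is a path. We define $\tau=\tau_{\Phi,\Psi}$ by letting $\tau^0[T]$ be the sum, over the coverings of $T$, of the product of the weights.
\end{Def}

A loop has value $\tau=\Phi(a)$, and a simple edge has value $\tau=\kappa(a)+\beta(a)=\Psi(a)$. If $\Psi=\Phi$, then $\beta=0$ and $\tau$ is the functional of \cite{CDM}.

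\begin{Lem}\label{Lem:Prod}
For finite sequences $\bx,\by$ in $\cA$, one has
\begin{align*}
\kappa(ab,\by)={}&\kappa(a,b,\by)+\sum_{\by=\by'\by''}\kappa(b,\by')\,\kappa(a,\by''),\\
\beta(\bx,ab,\by)={}&\beta(\bx,a,b,\by)+\beta(\bx,a)\,\beta(b,\by)\\
&+\sum_{\by=\by'\by''}\kappa(b,\by')\,\beta(\bx,a,\by'')+\sum_{\bx=\bx'\bx''}\kappa(\bx'',a)\,\beta(\bx',b,\by).
\end{align*}
The sums run over decompositions into two consecutive sequences, and all sequences may be empty.
\end{Lem}

\begin{proof}
We claim that the second formula holds with $R$ in place of $\beta$, if the sums are restricted to $\by''\ne\emptyset$ and $\bx'\ne\emptyset$. Expand the same moment in two ways, with $ab$ as one argument or as two. Merging the positions of $a$ and $b$ maps the partitions of the second expansion onto those of the first.

A preimage of $\pi$ either keeps the block of $ab$ whole, or splits it into two non-crossing blocks separating $a$ from $b$. These possibilities are the terms of the claimed formula for that block. The other blocks stay inner or outer, and the parts of an inner block are inner. By induction on the length, the terms with $\pi$ different from the one-block partition agree. For an inner block we use the case $\Psi=\Phi$ of the induction hypothesis. The remaining term is the claim.

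The case $\Psi=\Phi$, $\bx=\emptyset$ is the first formula. To get the second, subtract the claim for $\kappa$ from the claim for $R$. The difference $R(\bx,a)R(b,\by)-\kappa(\bx,a)\kappa(b,\by)$ gives $\beta(\bx,a)\beta(b,\by)$ and the two terms with $\by''=\emptyset$ and $\bx'=\emptyset$.
\end{proof}

\begin{Prop}\label{Prop:Desc}
The functional $\tau_{\Phi,\Psi}$ is well defined on $\cG(\cA)$.
\end{Prop}

\begin{proof}
Linearity is clear. An edge labeled $1$ makes $\tau^0$ vanish unless it is a loop, in which case it can be deleted. So it can be contracted without changing $\tau$.

Let $e$ be an edge of $T$ labeled $ab$. Let $T_z$ be obtained by replacing $e$ by $\cdot\xleftarrow{a}z\xleftarrow{b}\cdot$, where $z$ is either a new vertex or a vertex of $T$. It suffices to prove
\begin{equation}\label{eq:split}
\tau^0[T]=\sum_z\tau^0[T_z],
\end{equation}
and to sum this identity over the quotients of $T$.

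Take a covering of $T$, and expand the weight of the member $M$ containing $e$ by Lemma \ref{Lem:Prod}. The terms outside the sums give exactly the coverings of $T_z$ for the new vertex $z$. The terms in the sums correspond to the vertices $z$ of $M$. For each of them, $M$ is cut at $z$ into a cycle and a second member of the same kind as $M$. This gives a covering of $T_z$. Indeed, a family of edge-disjoint simple cycles contains all simple cycles exactly when its size is the dimension of the cycle space, and both numbers have increased by one.

Conversely, take a covering of $T_z$, with $z$ a vertex of $T$. The two new edges are not on the same cycle, and they are not both cutting edges. In either of these cases, deleting them would separate $z$ from both ends of $e$, and $T$ would be disconnected. So they belong to distinct members, at least one of which is a cycle. These members meet only at $z$. Splicing them gives a covering of $T$, by the same count, and inverts the previous construction. This proves \eqref{eq:split}.
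\end{proof}

\subsection{Relation with conditional freeness}

\begin{Prop}\label{Prop:Ind}
Unital subalgebras of $\cA$ are traffic independent for $\tau_{\Phi,\Psi}$ if and only if they are conditionally free.
\end{Prop}

\begin{proof}
Suppose that the mixed values of $\kappa$ and $\beta$ vanish. Only coverings with monochromatic members then contribute. So $\tau^0[T]=0$ unless all simple cycles are monochromatic. In that case the sum factorizes over the maximal connected monochromatic subgraphs.

Conversely, assume traffic independence. Applied to an oriented cycle, it shows that the mixed values of $\kappa$ vanish. For an oriented path, $\tau^0$ is the sum of $\prod\beta$ over all partitions of the path into intervals. By independence, it equals the same sum restricted to monochromatic intervals. Induction on the length shows that the mixed values of $\beta$ vanish.
\end{proof}

\subsection{Positivity}

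Call a pair $(\Phi,\Psi)$ on a $*$-algebra \emph{admissible} if $\tau_{\Phi,\Psi}$ is positive. Admissibility is preserved by composition with unital $*$-homomorphisms. It is also preserved by pointwise limits, since each value of $\tau$ is a polynomial in finitely many moments.

\begin{Lem}\label{Lem:Reflection}
Let $(\cC,\Phi)$ be a tracial $*$-probability space, and let $x\in\cC$ satisfy $\Phi(x)=0$ and $\Phi(x^*x)=1$. Then $(\Phi,\Phi(x^*\,\cdot\,x))$ is admissible.
\end{Lem}

\begin{proof}
Let $\cC'=\cC\oplus\cC J\cC$ be obtained by adjoining a self-adjoint element $J$ with $JcJ=\Phi(c)J$ for $c\in\cC$. Extend $\Phi$ by zero on the ideal $\cC J\cC\simeq\cC\otimes\cC$, and define $\Psi$ on $\cC'$ by $JcJ=\Psi(c)J$. Then $\cC$ and $\C1+\C J$ are conditionally free, since both forms vanish on alternating centered words of length at least two.

On $\cC$ we have $\Psi=\Phi$, so $\tau$ is positive there by \cite[Section 8.3]{CDM}. For the element $J$, all $\kappa$ vanish, $\beta(J)=1$, and the higher $\beta$ vanish. So $\tau^0$ is the indicator of trees on graphs labeled $J$. This is the limit distribution of the $n\times n$ matrix with all entries $1/n$ \cite[Section 9.1]{CDM}, hence it is positive. By Proposition \ref{Prop:Ind} and \cite[Theorem 1.2]{CDM}, $\tau$ is positive on graphs labeled in $\cC\cup\{J\}$. By Proposition \ref{Prop:Desc}, $(\Phi,\Psi)$ is admissible on $\cC'$.

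Put $v=1-(1-x)J(1-x)^*$. Since $\Phi((1-x)^*(1-x))=2$, we have $v=v^*$ and $v^2=1$. Moreover $vJ=xJ$. Thus $c\mapsto vcv$ is a unital $*$-homomorphism from $\cC$ to $\cC'$, with $\Phi(vcv)=\Phi(c)$ and $\Psi(vcv)=\Phi(x^*cx)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Two}]
Take $\cB=\cG(\cA)$ with the functional $\tau_{\Phi,\Psi}$. By Propositions \ref{Prop:Desc} and \ref{Prop:Ind}, only positivity remains. Each inequality to be proved involves finitely many labels. After composing with a homomorphism, we may therefore assume that $\cA$ is the free algebra on finitely many self-adjoint generators.

Let $\xi$ be the cyclic vector of the GNS representation of $\Psi$. Let $H_n$ be the finite-dimensional space obtained by applying to $\xi$ the polynomials of degree at most $n$. Compressing the generators to $H_n$ defines a unital $*$-representation $\pi_n$. The state $\Psi_n=\langle\pi_n(\cdot)\xi,\xi\rangle$ agrees with $\Psi$ in degree at most $n$.

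For $0<\varepsilon<1$, equip $\cC=\cA\oplus\mathrm{End}(H_n\oplus H_n)$ with the tracial state $\Phi_\varepsilon=(1-\varepsilon)\Phi+\varepsilon\,\mathrm{tr}$. In the second summand, let $x$ be the rank-one partial isometry sending $(0,\xi)$ to $(\xi,0)$, rescaled so that $\Phi_\varepsilon(x^*x)=1$. Then $\Phi_\varepsilon(x)=0$. Apply Lemma \ref{Lem:Reflection} and compose with $a\mapsto(a,\pi_n(a)\oplus\pi_n(a))$. This shows that
\[
\big((1-\varepsilon)\Phi+\varepsilon\,\mathrm{tr}\circ\pi_n,\ \Psi_n\big)
\]
is admissible. Let $\varepsilon\to0$, and then $n\to\infty$.
\end{proof}

\section{Conclusion and perspectives}

For measurable traffic spaces, Theorem \ref{Th:Main} shows that the only obstruction to the extension property comes from cutting edges, and identifies it exactly. Two questions are not settled here. We have no criterion for spaces that are not measurable, where the indeterminate moment problem creates further obstructions. We also prove no independence statement in the relative setting. A common generalization of Theorems \ref{Th:Main} and \ref{Th:Two} would call for a notion of traffic independence with amalgamation over $\cS$.

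\begin{thebibliography}{99}

\bibitem{ACDGM} B.~Au, G.~C\'ebron, A.~Dahlqvist, F.~Gabriel and C.~Male, \emph{Freeness over the diagonal for large random matrices}, Ann. Probab. 49 (2021), 157--179.

\bibitem{AM} B.~Au and C.~Male, \emph{Rigid structures in the universal enveloping traffic space}, arXiv:2011.05472.

\bibitem{BLS} M.~Bo\.zejko, M.~Leinert and R.~Speicher, \emph{Convolution and limit theorems for conditionally free random variables}, Pacific J. Math. 175 (1996), 357--388.

\bibitem{CDG} G.~C\'ebron, A.~Dahlqvist and F.~Gabriel, \emph{Freeness of type $B$ and conditional freeness for random matrices}, arXiv:2205.01926.

\bibitem{CDM} G.~C\'ebron, A.~Dahlqvist and C.~Male, \emph{Traffic distributions and independence II: Universal constructions for traffic spaces}, Doc. Math. 29 (2024). Statement numbers refer to arXiv:1601.00168.

\bibitem{CG} G.~C\'ebron and N.~Gilliers, \emph{Asymptotic cyclic-conditional freeness of random matrices}, arXiv:2207.06249.

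\bibitem{DM} I.~Dabo and C.~Male, \emph{A traffic approach for profiled Pennington--Worah matrices}, arXiv:2409.13433.

\bibitem{DKL} E.~A.~Dinits, A.~V.~Karzanov and M.~V.~Lomonosov, \emph{On the structure of a family of minimal weighted cuts in a graph}, in Studies in Discrete Optimization, Nauka, Moscow, 1976, 290--306.

\bibitem{GJKP} N.~Gorini, C.~Jones, D.~Kunisky and L.~Pesenti, \emph{Universality of first-order methods on random and deterministic matrices}, arXiv:2604.11729.

\bibitem{Male} C.~Male, \emph{Traffic distributions and independence: permutation invariant random matrices and the three notions of independence}, Mem. Amer. Math. Soc. 267 (2020), no.~1300.

\bibitem{MS} J.~A.~Mingo and R.~Speicher, \emph{Sharp bounds for sums associated to graphs of matrices}, J. Funct. Anal. 262 (2012), 2272--2288.

\bibitem{NS} A.~Nica and R.~Speicher, \emph{Lectures on the Combinatorics of Free Probability}, Cambridge University Press, 2006.

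\bibitem{Sp} R.~Speicher, \emph{Combinatorial theory of the free product with amalgamation and operator-valued free probability theory}, Mem. Amer. Math. Soc. 132 (1998), no.~627.

\end{thebibliography}

\end{document}
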